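\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\let \la=\lambda
\let \e=\varepsilon
\let \d=\delta
\let \o=\omega
\let \a=\alpha
\let \f=\varphi
\let \O=\Omega
\let \si=\sigma
\let \ga=\gamma
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\m}{{\mathfrak m}}

\begin{document}
\title[Cancellative estimates for commutators]
{On cancellative pointwise estimates for commutators of Calder\'on--Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner, Ombrosi and Rivera-R\'{\i}os dominated the commutator $[b,T]f$ by two kinds of sparse sums, built from averages of $|f|$ and of $|b-b_Q||f|$. Under the same hypotheses we replace them by one smaller sum which respects cancellation. Its coefficient is the median, or any other percentile, of a local grand maximal function of $(b(x)-b)f$. For commutators of order $m$, if the percentile discards a fraction $\la$ of each cube, then the family can be taken $\eta$-sparse exactly when $\eta<\frac{1-\la}{1+m\la}$. For $b\in BMO$ we deduce weighted bounds of Hardy space type for all $0<p<\infty$, with a converse for H\"older continuous kernels.
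\end{abstract}

\maketitle

\section{Introduction}
\subsection{A cancellative bound for commutators}
Sparse domination controls a singular integral by a sum of averages of $|f|$ over a thin family of cubes (see \cite{La,HRT,L1}). Such a bound ignores the oscillation of $f$. For commutators this loss occurs even when $f\ge0$, because
$$[b,T]f(x)=T\big((b(x)-b)f\big)(x)$$
and $b(x)-b$ changes sign. The aim of this paper is a pointwise bound for commutators in which the cancellation is kept.

An $\o$-Calder\'on--Zygmund operator is a bounded linear operator $T$ on $L^2(\R^n)$ given, off the support of the function, by a kernel with $|K(x,y)|\le C_K|x-y|^{-n}$ and
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le \o\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^n}$$
whenever $|x-y|>2|x-x'|$. The modulus $\o\not\equiv0$ is continuous, increasing and subadditive on $[0,1]$, and we always assume the Dini condition $[\o]_{\rm Dini}=\int_0^1\o(t)\frac{dt}t<\infty$. Write $C_T=\|T\|_{L^2\to L^2}+C_K+[\o]_{\rm Dini}$ and $f_Q=\frac1{|Q|}\int_Qf$.

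Lerner, Ombrosi and Rivera-R\'{\i}os \cite[Theorem 1.1]{LOR} proved that for $b\in L^1_{\rm loc}$ and bounded, compactly supported $f$, there are $\frac1{2\cdot9^n}$-sparse families $\cS_j$ in $3^n$ dyadic lattices such that, almost everywhere,
\begin{equation}\label{lor}
|[b,T]f(x)|\le c_nC_T\sum_{j=1}^{3^n}\sum_{Q\in\cS_j}\big(|b(x)-b_Q||f|_Q+|(b-b_Q)f|_Q\big)\chi_Q(x).
\end{equation}
Versions for iterated commutators and for other operators can be found in \cite{IR,LLO2,LL}. The convex body domination of Nazarov, Petermichl, Treil and Volberg \cite{NPTV}, applied to the pair $(f,bf)$, reduces the coefficient in (\ref{lor}) to the single average $|(b(x)-b)f|_Q$; see \cite{IPR,H} for this approach. In all these estimates the absolute value stays inside the integral.

More is known for $T$ itself. If $T1=0$, averages can be replaced by mean oscillations \cite{BB,L2}. Conde-Alonso, Lorist and Rey \cite{CLR} replaced them by percentiles of a smooth grand maximal function, and Di Plinio \cite{DP} developed a version modulo polynomials. The paper \cite{CLR} is the closest to ours, and the following coefficients are modelled on it.

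Put
$$\theta(t)=\frac1{[\o]_{\rm Dini}}\int_0^{\min(t,1)}\o(s)\frac{ds}s.$$
Thus $\theta(t)=t^\d$ on $[0,1]$ when $\o(t)=ct^\d$. A \emph{test function} for a cube $Q$ of sidelength $\ell_Q$ is a function $\phi$ which vanishes outside $3Q$ and satisfies $|\phi(y)-\phi(y')|\le\theta(|y-y'|/\ell_Q)$ for all $y,y'$. In particular, $|\phi|\le1$. Define
$$\a_Q(h)=\sup_\phi\frac1{|Q|}\Big|\int h\phi\Big|,\qquad \M_Qh=\sup_{R\in\D(Q)}\a_R(h)\chi_R,$$
where $\phi$ runs over the test functions for $Q$, and $\D(Q)$ is the set of dyadic subcubes of $Q$. For $0<\la<1$ let
$$\m_{\la,Q}(h)=\min\big\{t\ge0:|\{z\in Q:\M_Qh(z)>t\}|\le\la|Q|\big\}.$$
This quantity decreases as $\la$ grows, and $\la=\frac12$ gives a median. Since $\M_Qh\le3^nM(h\chi_{3Q})$, where $M$ is the Hardy--Littlewood maximal operator, we have
\begin{equation}\label{compare}
\a_Q(h)\le\m_{\la,Q}(h)\le\frac{c_n}{\la}|h|_{3Q}.
\end{equation}

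Let $T_b^mf(x)=T((b(x)-b)^mf)(x)$ be the commutator of order $m$, so that $T_b^0=T$ and $T^1_b=[b,T]$. We fix an arbitrary dyadic lattice ${\mathscr D}$. Our main result is as follows.

\begin{theorem}\label{main}
Let $T$ be an $\o$-Calder\'on--Zygmund operator with a Dini modulus $\o$. Let $m\ge0$ be an integer, $0<\la<1$, and
\begin{equation}\label{range}
0<\eta<\frac{1-\la}{1+m\la}.
\end{equation}
If $|b|^m\in L^1_{\rm loc}$ and $f$ is bounded with compact support, then there is an $\eta$-sparse family $\cS\subset{\mathscr D}$ such that for a.e. $x\in\R^n$,
\begin{equation}\label{dom}
|T_b^mf(x)|\le C\sum_{Q\in\cS}\m_{\la,Q}\big((b(x)-b)^mf\big)\chi_Q(x),
\end{equation}
where $C=c(n,m,\la,\eta)C_T$.
\end{theorem}

To recover (\ref{lor}), take $m=1$, $\la=\frac14$, $\eta=\frac12$, and use (\ref{compare}) and the triangle inequality. By the Three Lattice Theorem \cite{LN}, the cubes $3Q$, $Q\in\cS$, split into $3^n$ families, each lying in a dyadic lattice, and these families are $\frac1{2\cdot3^n}$-sparse.

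The new coefficient can be arbitrarily smaller than the old ones. Let $f(y)=f_0(y)e^{iNy_1}$, where $|Q\cap\operatorname{supp}f_0|<\la|Q|$. The averages in (\ref{lor}) and in its convex body version do not depend on $N$. On the other hand, $\m_{\la,Q}((b(x)-b)f)\to0$ as $N\to\infty$, by the Riemann--Lebesgue lemma and the compactness of the set of test functions.

The difficulty specific to commutators is that one family $\cS$ has to serve all the functions $(t-b)^mf$ at once. The functional $\m_{\la,Q}$ is not convex, so it does not define a convex body. Stopping simultaneously for $m+1$ basis functions leads only to the range $\eta<1-(m+1)\la$, which is empty already for $[b,T]$ and the median. We use instead an exchange procedure. Only those basis vectors which cause a stop are replaced, and a potential decides when the whole basis should be renewed.

\subsection{The optimal sparseness constant}
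The range (\ref{range}) is exact for every order and every percentile, and its endpoint cannot be included.

\begin{theorem}\label{sharp}
Let $n=1$, let $T$ be the Hilbert transform, and let $\theta$ correspond to any Dini modulus. If $m\ge0$, $0<\la<1$ and $\eta\ge\frac{1-\la}{1+m\la}$, then for every $C>0$ there are bounded, compactly supported $b$ and $f$ such that no $\eta$-sparse family $\cS\subset{\mathscr D}$ satisfies (\ref{dom}) almost everywhere.
\end{theorem}

For instance, $[b,T]$ is dominated by $\eta$-sparse sums of medians precisely when $\eta<\frac13$. One might hope to go further and simply move the absolute value outside the integral, that is, to have (\ref{dom}) with $\a_Q$ in place of $\m_{\la,Q}$. By (\ref{compare}) and Theorem \ref{sharp} with $\la$ close to $1$, this is false for every $\eta>0$.

\subsection{Weighted bounds for all $0<p<\infty$}
For $\|b\|_{BMO}=1$ define
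$$\M_b^mf=\sup_{Q\in{\mathscr D}}\ \max_{0\le k\le m}\a_Q\big((b-b_Q)^kf\big)\chi_Q.$$

\begin{theorem}\label{weighted}
Let $\|b\|_{BMO}=1$, $0<p<\infty$ and $w\in A_\infty$. For $T$ and $f$ as in Theorem \ref{main},
\begin{equation}\label{upper}
\|T_b^mf\|_{L^p(w)}\le c(n,m,p,w)C_T\|\M_b^mf\|_{L^p(w)}.
\end{equation}
If $\o(t)=t^\d$, $0<\d\le1$, then, with constants independent of $b$ and $f$,
\begin{equation}\label{two}
\|\M_b^mf\|_{L^p(w)}\approx\sup_T\max_{0\le k\le m}\|T_b^kf\|_{L^p(w)},
\end{equation}
where $T$ runs over the $\o$-Calder\'on--Zygmund operators with $C_K\le1$ and $\|T\|_{L^2\to L^2}\le1$.
\end{theorem}

For $m=p=1$ and $w=1$ this is close to a theorem of Ky \cite{K}, who described by a grand maximal commutator the largest subspace of $H^1$ which all the commutators with a given symbol map into $L^1$.

\medskip
Section 2 contains notation and two elementary lemmas. Theorems \ref{main}, \ref{sharp} and \ref{weighted} are proved in Sections 3, 4 and 5, respectively.

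\section{Preliminaries}
Up to the end of Section 4, the letter $c$ without parameters denotes constants depending only on $n$.

\subsection{Sparse families and percentiles}
Cubes are half-open. We use dyadic lattices in the sense of \cite{LN}. In particular, ${\mathscr D}$ is countable and every compact set lies in one of its cubes. A family $\cS\subset{\mathscr D}$ is $\eta$-sparse if its cubes $Q$ contain pairwise disjoint sets $E_Q$ with $|E_Q|\ge\eta|Q|$. It is $\Lambda$-Carleson if $\sum_{P\in\cS,P\subseteq Q}|P|\le\Lambda|Q|$ for all $Q\in{\mathscr D}$. These properties are equivalent when $\Lambda=1/\eta$ \cite[Lemma 6.3]{LN}.

The definitions of $\a_Q$, $\M_Q$ and $\m_{\la,Q}$, and the bound (\ref{compare}), apply also to finite measures. The functional $\m_{\la,Q}$ is absolutely homogeneous, and
\begin{equation}\label{subadd}
\m_{\la+\la',Q}(g+h)\le\m_{\la,Q}(g)+\m_{\la',Q}(h)\qquad(\la+\la'<1).
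\end{equation}

\subsection{Smoothly truncated kernels}
Replacing $T$ by $T/C_T$ and $\o$ by $\o/[\o]_{\rm Dini}$ does not change $\theta$. So here and in Section 3 we assume that $\|T\|_{L^2\to L^2}\le1$, $C_K\le1$ and $[\o]_{\rm Dini}=1$. Then $T$ and the grand maximal truncation
$${\mathcal N}_Tg(z)=\sup_{P\ni z}\|T(g\chi_{\R^n\setminus3P})\|_{L^\infty(P)}$$
map $L^1$ to $L^{1,\infty}$ with norm at most $c$ (see \cite{L1} or \cite[Section 3]{LOR}).

Let $\bar\o(t)=\o(\min(t,1))+\min(t,1)$. Subadditivity gives $\bar\o(at)\le2a\bar\o(t)$ and $\theta(at)\le2a\theta(t)$ for $a\ge1$, and also $\min(t,1)\le\bar\o(t)\le4\theta(t)$. Comparing a sum with an integral, we get
\begin{equation}\label{dini}
\sum_{k\ge0}\bar\o(2^{-k}t)\le c\,\theta(t)\qquad(0\le t\le\sqrt n).
\end{equation}

For each cube $Q$ fix $\f_Q$ with $\chi_{2Q}\le\f_Q\le\chi_{\frac52Q}$ and Lipschitz constant at most $c/\ell_Q$. For $x\in P$ set
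$$K_{x,P}(y)=K(x,y)(1-\f_P(y)),\qquad D(y)=\ell_P+|x-y|_\infty.$$
If $P\in\D(Q)$ and $P\ne Q$, then $\f_Q\f_P=\f_P$. Hence, for $h\in L^1$,
\begin{equation}\label{repr}
T\big(h(\f_Q-\f_P)\big)(x)=\int K_{x,P}\,h\f_Q\quad\text{for a.e. }x\in P.
\end{equation}

\begin{lemma}\label{kernel}
If $0<D\le\min(D(y),D(y'))$, then
$$|K_{x,P}(y)|\le\frac c{D^n},\qquad|K_{x,P}(y)-K_{x,P}(y')|\le\frac c{D^n}\,\bar\o\Big(\frac{|y-y'|}D\Big).$$
\end{lemma}

\begin{proof}
The function $K_{x,P}$ vanishes on $2P$, and $|x-y|\ge D(y)/3$ off $2P$. This proves the first bound, and the second one when $|y-y'|\ge D/10$. In the remaining case we may assume that $y\notin2P$, so that $|x-y|>2|y-y'|$. The difference equals
$$(K(x,y)-K(x,y'))(1-\f_P(y'))+K(x,y)(\f_P(y')-\f_P(y)).$$
The smoothness of $K$ handles the first term. If the second term is not zero, then $y$ or $y'$ lies in $3P$. In that case $D\le3\ell_P$, and the term is at most $cD^{-n-1}|y-y'|$ in absolute value.
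\end{proof}

Let $\widehat P$ be the dyadic parent of $P$. Taking $D=\ell_P$, we see that $c^{-1}|\widehat P|K_{x,P}\f_{\widehat P}$ is a test function for $\widehat P$. Therefore
\begin{equation}\label{step}
\|T(h(\f_{\widehat P}-\f_P))\|_{L^\infty(P)}\le c\,\a_{\widehat P}(h).
\end{equation}

\subsection{Exchanging basis vectors}
Let $V$ be a vector space of dimension $r$. For a basis $e=(e_1,\dots,e_r)$, let $\|h\|_e$ be the largest modulus of the coordinates of $h$. The next lemma is a variant of Auerbach's determinant argument, which needs no convexity. Auerbach bases were used for convex body domination in \cite{LL}.

\begin{lemma}\label{exchange}
Let $q:V\to[0,\infty)$ be absolutely homogeneous, with $\{q\le1\}$ bounded.

{\rm(i)} There is a basis $e$ with $q(e_i)\le1$ for all $i$ and $\|h\|_e\le2q(h)$ for all $h\in V$.

{\rm(ii)} For every basis $e$ and every $F\subset\{1,\dots,r\}$ there is a basis $e'$ such that $e_i'=e_i$ for $i\notin F$, $q(e'_i)\le1$ for $i\in F$, and
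$$\|h\|_{e'}\le(2r+1)\max(q(h),\|h\|_e)\qquad(h\in V).$$
\end{lemma}

\begin{proof}
We start with (ii). The set $B=\{h:q(h)\le1,\ \|h\|_e\le1\}$ is bounded and contains a positive multiple of every vector. Keep $e_i'=e_i$ for $i\notin F$, and choose $e_i'\in B$, $i\in F$, so that $|\det(e_1',\dots,e_r')|$ is at least half of its supremum. This supremum is positive and finite.

Let $h=\sum t_ie_i'\in B$. Replacing $e_i'$ by $h$ multiplies the determinant by $t_i$, so $|t_i|\le2$ for $i\in F$. It follows that
$$\max_{i\notin F}|t_i|=\Big\|h-\sum_{i\in F}t_ie_i'\Big\|_e\le1+2r,$$
and (ii) follows by homogeneity. For (i), argue in the same way with $F=\{1,\dots,r\}$ and $B=\{q\le1\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection{The key lemma}
The selection of the cubes does not involve the operator, and we state it abstractly, in the spirit of \cite{LLO1}.

\begin{lemma}\label{key}
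Let $\dim V=r\ge1$, $0<\la<1$ and $0<\e<1-\la$. For $Q\in\D(Q_0)$ let $q_Q$ be as in Lemma \ref{exchange}, and for $P\in\D(Q)$ let $\tau_{Q,P}$ be a seminorm on $V$. Assume the following.

{\rm(a)} $|\tau_{Q,P}-\tau_{R,P}|\le\tau_{Q,R}$ whenever $P\subseteq R\subseteq Q$.

{\rm(b)} If $q_Q(v)\le1$, there is a family $\cP(Q,v)\subset\D(Q)$ of disjoint cubes, of total measure at most $\la|Q|$, such that $\tau_{Q,P}(v)\le1$ for every $P\in\D(Q)$ which is not strictly contained in one of them.

Then there is a $\big(1+\frac{r\la}{1-\la-\e}\big)$-Carleson family $\cS\subset\D(Q_0)$ such that
$$\tau_{Q_0,P}(h)\le c(r,\e)\sum_{Q\in\cS,\,Q\supseteq P}q_Q(h)\qquad(P\in\D(Q_0),\ h\in V).$$
\end{lemma}

\begin{proof}
We build $\cS$ by generations, starting with $Q_0$. For $Q\in\cS$ let $Q^{[j]}$ be its $j$-th ancestor in $\cS$, with $Q^{[0]}=Q$. Each $Q\in\cS$ receives a \emph{state}. This consists of a basis $e$, cubes $R_1,\dots,R_r\supseteq Q$ with $q_{R_i}(e_i)\le1$, and an integer $a\ge0$, the age. Write $\cP_i=\cP(R_i,e_i)$, and let $Z_i$ be the union of the cubes of $\cP_i$. We require that
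\begin{gather}
Q\text{ is not contained in a cube of }\cP_1\cup\dots\cup\cP_r,\label{s1}\\
\|h\|_e\le(2r+1)^{a+1}\max_{0\le j\le a}q_{Q^{[j]}}(h)\qquad(h\in V),\label{s2}\\
\Psi(Q):=\e a+\sum_{i=1}^r\frac{|Z_i\cap Q|}{|Q|}\le r\la.\label{s3}
\end{gather}
Every cube admits a \emph{fresh} state with these properties: take $a=0$, all $R_i=Q$, and the basis given by Lemma \ref{exchange}(i) for $q_Q$. We give $Q_0$ a fresh state.

Suppose that $Q$ has a state. Its successors in $\cS$ are the maximal cubes among those members of $\cP_1\cup\dots\cup\cP_r$ which lie in $Q$. By (\ref{s1}), they are proper subcubes of $Q$. For a successor $Q'$ put
$$F=\{i:Q'\in\cP_i\}\ne\emptyset.$$
Apply Lemma \ref{exchange}(ii) with this $F$ and $q_{Q'}$, replace $R_i$ by $Q'$ for $i\in F$, and increase the age by one.

This tentative state at $Q'$ satisfies (\ref{s2}). It also satisfies (\ref{s1}). For $i\in F$ this holds because $\la<1$. For $i\notin F$ it follows from the maximality of $Q'$ and from (\ref{s1}) for $Q$. If the tentative state satisfies (\ref{s3}), we keep it. Otherwise we give $Q'$ a fresh state, and this lowers $\Psi(Q')$.

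In the tentative state, each density with $i\in F$ has dropped from $1$ to at most $\la$. Hence in both cases
$$\Psi(Q')+(1-\la-\e)\le\e a+\sum_{i=1}^r\frac{|Z_i\cap Q'|}{|Q'|},$$
where $a$ and $Z_i$ belong to the state at $Q$. The successors are disjoint, so
$$\sum_{Q'}|Q'|\Psi(Q')+(1-\la-\e)\sum_{Q'}|Q'|\le|Q|\Psi(Q).$$
Iterating this and using $0\le\Psi\le r\la$, we obtain
$$\sum_{P\in\cS,\,P\subsetneq Q}|P|\le\frac{r\la}{1-\la-\e}|Q|\qquad(Q\in\cS).$$
The Carleson condition on an arbitrary dyadic cube follows by summing over the maximal cubes of $\cS$ inside it.

Now let $Q\in\cS$, and let $P\in\D(Q)$ not be strictly contained in a successor of $Q$. By (\ref{s1}), neither $P$ nor $Q$ is strictly contained in a cube of $\cP_i$. So (a) and (b) give
$$\tau_{Q,P}(e_i)\le\tau_{R_i,P}(e_i)+\tau_{R_i,Q}(e_i)\le2.$$
By (\ref{s3}), $a\le r/\e$. Therefore
$$\tau_{Q,P}(h)\le2r\|h\|_e\le2r(2r+1)^{1+r/\e}\sum_{j=0}^aq_{Q^{[j]}}(h).$$
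Finally, for an arbitrary $P$, let $Q_0\supsetneq Q_1\supsetneq\dots\supsetneq Q_l$ be the cubes of $\cS$ containing it. By (a),
$$\tau_{Q_0,P}\le\tau_{Q_0,Q_1}+\dots+\tau_{Q_{l-1},Q_l}+\tau_{Q_l,P}.$$
The previous estimate applies to each term, and each $q_{Q_j}(h)$ occurs at most $1+r/\e$ times.
\end{proof}

\subsection{A weak type estimate on trees}
To verify (b) we need a weak type estimate which uses only the numbers $\a_P(h)$. Its proof adapts the smooth Calder\'on--Zygmund decomposition of Hardy space theory \cite[Ch.~III]{S}.

\begin{lemma}\label{tree}
Let $\cG\subset\D(Q)$ contain, with each of its cubes, all the ancestors of that cube in $\D(Q)$. Let $h\in L^1$ satisfy $\a_P(h)\le1$ for all $P\in\cG$. Then, for $s>0$, the union of the cubes $P\in\cG$ with
$\|T(h(\f_Q-\f_P))\|_{L^\infty(P)}>s$
has measure at most $c|Q|/s$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\cG$ is finite and nonempty. The function
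$$d(y)=\min_{P\in\cG}\big(\ell_P+\operatorname{dist}_\infty(y,P)\big)$$
is bounded away from zero, is $1$-Lipschitz for $|\cdot|_\infty$, and is at most $2\ell_Q$ on $\frac52Q$. The Vitali covering lemma gives finitely many cubes $W_j$, with centers $y_j\in\frac52Q$ and sides $\ell_j=d(y_j)/8$, such that the cubes $\frac1{10}W_j$ are disjoint and the cubes $\frac12W_j$ cover $\frac52Q$. We have $W_j\subset3Q$, and $|d-8\ell_j|\le\ell_j/2$ on $W_j$. Hence intersecting cubes $W_j$ have comparable sides, and each meets at most $c$ others. Set
$$\zeta_j=\frac{\f_Q\,\f_{\frac14W_j}}{\max\big(1,\sum_i\f_{\frac14W_i}\big)}.$$
Then $0\le\zeta_j\le\chi_{W_j}$, $\sum_j\zeta_j=\f_Q$, and $\zeta_j$ has Lipschitz constant at most $c/\ell_j$.

For each $j$ there is $R_j\in\cG$ with $W_j\subset3R_j$ and $\ell_j\le\ell_{R_j}\le32\ell_j$. Indeed, take a cube at which $d(y_j)$ is attained. Let $R_j$ be its smallest ancestor in $\D(Q)$ of side at least $2d(y_j)$, or $R_j=Q$ if there is none.

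Suppose that $|u|\le1$ and $|u(y)-u(y')|\le\theta(|y-y'|/\ell_j)$ on $W_j$. Then $u\zeta_j/c$ is a test function for $R_j$, and therefore
\begin{equation}\label{local}
\Big|\int hu\zeta_j\Big|\le c|W_j|.
\end{equation}
Write $h\f_Q=g+\sum_j\beta_j$, where
$$g=\sum_j(h\zeta_j)_{W_j}\chi_{W_j},\qquad\beta_j=h\zeta_j-(h\zeta_j)_{W_j}\chi_{W_j}.$$
Then $\int\beta_j=0$. By (\ref{local}), $|g|\le c\chi_{3Q}$, and $|\int\beta_ju|\le c|W_j|$ for $u$ as above.

For $k\ge0$ let $\rho_{j,k}$ be the supremum of $|\int\beta_ju_k|$ over the functions $u_k$ on $W_j$ with
$$u_k(y_j)=0,\qquad|u_k(y)-u_k(y')|\le\bar\o(2^{-k}|y-y'|/\ell_j).$$
Choose such a function for each of finitely many $k$, and multiply them by unimodular constants so that the integrals are nonnegative. By (\ref{dini}), their sum divided by $c$ satisfies the conditions imposed on $u$. Hence
\begin{equation}\label{rho}
\sum_{k\ge0}\rho_{j,k}\le c|W_j|.
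\end{equation}

Let $P\in\cG$, $P\ne Q$, and $x\in P$. Since $D(y_j)\ge d(y_j)=8\ell_j$, there is $k\ge0$ with $2^{k+1}\ell_j\le D(y_j)<2^{k+2}\ell_j$. Then $P\subset2^{k+3}W_j$, and $D(y)\ge2^k\ell_j$ on $W_j$. Lemma \ref{kernel} and $\int\beta_j=0$ give
$$\Big|\int K_{x,P}\beta_j\Big|\le c\,\rho_{j,k}(2^k\ell_j)^{-n}.$$
Consequently,
$$\sum_j\Big|\int K_{x,P}\beta_j\Big|\le c\inf_PY,\quad\text{where}\quad Y=\sum_{j,k}\rho_{j,k}\frac{\chi_{2^{k+3}W_j}}{|2^{k+3}W_j|}.$$
By (\ref{rho}), $\|Y\|_{L^1}\le c|Q|$. Also, $\int_{3P}|K_{x,P}g|\le c$. Thus (\ref{repr}) yields
$$\|T(h(\f_Q-\f_P))\|_{L^\infty(P)}\le\inf_P\big({\mathcal N}_Tg+cY+c\chi_Q\big).$$
The function in parentheses has $L^{1,\infty}$ norm at most $c|Q|$, which proves the lemma.
\end{proof}

\subsection{Completion of the proof}
Let $V\subset L^1$ be the span of $f,bf,\dots,b^mf$. We may assume that $r=\dim V\ge1$. Since $r\le m+1$, condition (\ref{range}) allows us to choose $\la_1\in(\la,1)$ and $\e\in(0,1-\la_1)$, depending only on $m,\la,\eta$, with
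$$1+\frac{r\la_1}{1-\la_1-\e}\le\frac1\eta.$$
Put $\si_Q(h)=\int h\f_Q\big/\int\f_Q$ and
$$\tau_{Q,P}(h)=\|T(h(\f_Q-\f_P))\|_{L^\infty(P)}+|\si_Q(h)-\si_P(h)|.$$
These seminorms satisfy (a).

Suppose that $\m_{\la,Q}(v)\le1$. Let $\cP(Q,v)$ consist of the maximal cubes $P\in\D(Q)$ for which
$$\a_P(v)>1\quad\text{or}\quad\|T(v(\f_Q-\f_P))\|_{L^\infty(P)}>s.$$
Those with $\a_P(v)>1$ have total measure at most $\la|Q|$. Each of the others satisfies $\a_P(v)\le1$ together with all its ancestors in $\D(Q)$. By Lemma \ref{tree}, their total measure is at most $(\la_1-\la)|Q|$ if $s=c/(\la_1-\la)$.

If $P\ne Q$ is not strictly contained in a cube of $\cP(Q,v)$, then $\widehat P$ and $Q$ satisfy neither stopping condition. Using (\ref{step}), along with $|\si_P(v)|\le c\a_{\widehat P}(v)$ and $|\si_Q(v)|\le c\a_Q(v)$, we get $\tau_{Q,P}(v)\le s+c$. Also $\tau_{Q,Q}=0$. So (b) holds with $\la_1$ in place of $\la$, for the seminorms $\tau_{Q,P}/(s+c)$ and any functionals $q_Q\ge\m_{\la,Q}$.

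Take a cube of ${\mathscr D}$ containing the support of $f$, and let $Q_k$ be its $k$-th dyadic ancestor. Apply Lemma \ref{key} on $Q_k$ with
$$q_Q(h)=\m_{\la,Q}(h)+\frac{\|h\|_{L^1}}{k|Q|}.$$
The second term makes $\{q_Q\le1\}$ bounded. We obtain $\frac1\eta$-Carleson families $\cS_k$ such that, for $h\in V$ and $P\in\D(Q_k)$,
$$\tau_{Q_k,P}(h)\le C\sum_{Q\in\cS_k,\,Q\supseteq P}\m_{\la,Q}(h)+\frac{2C\|h\|_{L^1}}{k|P|},$$
where $C=c(n,m,\la,\eta)$.

Along a subsequence, the indicator functions of $\cS_k$ converge pointwise on the countable set ${\mathscr D}$. The limit family $\cS$ is $\frac1\eta$-Carleson, and hence $\eta$-sparse. We have $h\f_{Q_k}=h$ and $\si_{Q_k}(h)\to0$. By (\ref{compare}), the numbers $\m_{\la,Q}(h)$ are summable over all $Q\supseteq P$. Dominated convergence now gives, for all $P\in{\mathscr D}$ and $h\in V$,
\begin{equation}\label{allP}
\|T(h(1-\f_P))\|_{L^\infty(P)}+|\si_P(h)|\le C\sum_{Q\in\cS,\,Q\supseteq P}\m_{\la,Q}(h).
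\end{equation}

Using a basis of $V$, choose representatives of $h$ and $Th$ which depend linearly on $h$. Outside a single null set, $x$ is then a Lebesgue point of every $h\in V$ and a point of approximate continuity of every $Th$. By the weak type $(1,1)$ of $T$, we have $|T(h\f_P)|\le c|h|_{3P}$ on at least half of $P$. Letting $P\in{\mathscr D}$ shrink to $x$, we obtain
$$|Th(x)|\le\sup_{x\in P\in{\mathscr D}}\|T(h(1-\f_P))\|_{L^\infty(P)}+c|h(x)|$$
and $h(x)=\lim\si_P(h)$. Thus (\ref{allP}) implies that for a.e. $x$,
$$|Th(x)|\le cC\sum_{Q\in\cS}\m_{\la,Q}(h)\chi_Q(x)\quad\text{for all }h\in V.$$
The choice $h=(b(x)-b)^mf$ proves Theorem \ref{main}.\qed

\medskip
The argument applies to any $r$-dimensional space $V$ of compactly supported integrable functions, with $\eta<\frac{1-\la}{1+(r-1)\la}$. In particular, it covers iterated commutators with different symbols.

\section{Proof of Theorem \ref{sharp}}
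Let $H$ have the kernel $1/(x-y)$. After a translation and a dilation, $[0,1)\in{\mathscr D}$. Assume that (\ref{dom}) holds, with a fixed $C$ and some $\eta$-sparse family, for all bounded, compactly supported $b$ and $f$. We will find $s_1=s_1(C,\la)>0$ such that
\begin{equation}\label{goal}
\frac1\eta\ge1+s_1+\frac{(m+1)\la}{1-\la}.
\end{equation}
This gives $\eta<\frac{1-\la}{1+m\la}$, as required.

We construct $m+1$ measures which force intervals into $\cS$ on disjoint ranges of scales. Then we approximate them by the functions $(i-b)^mf$, $0\le i\le m$. Write $\M\mu=\sup_{R\in{\mathscr D}}\a_R(\mu)\chi_R$, and let $c_\la$ denote constants depending only on $\la$.

\subsection{The measures}
The numbers $\kappa,\e,s_k,t_k$ below are powers of $2$ not exceeding $1/4$. Let $\ga$ be a positive multiple of $\kappa$ such that $\ga^*=\ga+2\kappa$ lies in $[\la/2,\la)$. Note that $\ga^*\le1-\kappa$. Put $\xi=(\la-\ga^*)/2$. Fix an integer $N$, let $L=(m+1)N$, and split $\{1,\dots,L\}$ into the blocks
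$${\mathcal B}_i=\{iN+1,\dots,(i+1)N\},\qquad0\le i\le m.$$

We proceed by induction on $k=1,\dots,L$. Given $s_k$, with $k\in{\mathcal B}_i$, define
\begin{gather*}
U_k=[0,1)\cap s_k\big({\mathbb Z}+[\kappa,\kappa+\ga)\big),\qquad U_k^*=[0,1)\cap s_k\big({\mathbb Z}+[0,\ga^*)\big),\\
\O_k=\bigcap_{j\in{\mathcal B}_i,\,j\le k}U_j.
\end{gather*}
Choose a large $A_k$, to be specified in terms of the earlier choices. Then choose $t_k\le\kappa s_k/2$ so small that
\begin{equation}\label{tk}
A_k\,\theta\Big(\frac{2t_k}{\kappa s_k}\Big)\le\kappa s_k.
\end{equation}
Set $s_{k+1}=\e t_k$ and
$$\nu_k=A_kt_k\sum_{a\in\O_k\cap t_k{\mathbb Z}}(\d_{a+s_{k+1}}-\d_a).$$
We call the intervals $[a,a+s_{k+1}]$ in this sum the \emph{segments} of $\nu_k$. They lie in $\O_k$. Finally, let
$$\mu_i=(i+1)^m\chi_{[-1,0)}\,dy+\sum_{k\in{\mathcal B}_i}\nu_k,\qquad\widetilde\nu_k=\sum_{j\in{\mathcal B}_i,\,j\ge k}\nu_j\quad(k\in{\mathcal B}_i).$$

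We claim that
\begin{equation}\label{invisible}
\M\widetilde\nu_k(z)\le\frac{c\kappa s_k}{1+|z|}\qquad(z\in\R\setminus U_k^*).
\end{equation}
Indeed, $\operatorname{dist}(z,U_k)\ge\kappa s_k$. Suppose that $z\in R$ and $\a_R(\nu_j)\ne0$ for a term $\nu_j$ of $\widetilde\nu_k$. Then $\ell_R\ge\kappa s_j/2\ge t_j$ and $|z|\le1+2\ell_R$. At most $\min(3\ell_R,1)/t_j$ segments of $\nu_j$ meet $3R$. So, by (\ref{tk}),
$$\a_R(\nu_j)\le A_j\,\theta\Big(\frac{2t_j}{\kappa s_j}\Big)\min(3,1/\ell_R)\le\frac{c\kappa s_j}{1+|z|}.$$
Summing in $j$ gives (\ref{invisible}).

We will also use the following fact. If $\M\mu(z)\le c/(1+|z|)$ off $U_k^*$, then
\begin{equation}\label{big}
\m_{\ga^*,Q}(\mu)\le\frac{c_\la}{1+\ell_Q}\qquad(Q\in{\mathscr D},\ \ell_Q\ge s_k).
\end{equation}
For $\ell_Q<4/\la$, discard $U_k^*$, whose density in $Q$ is at most $\ga^*$. For larger $Q$, discard $[-\la\ell_Q/4,\la\ell_Q/4]$, which contains $U_k^*$.

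\subsection{Estimates at marked points}
For $k\in{\mathcal B}_i$, call a dyadic interval $J\subset\O_k$ of length $s_{k+1}$ \emph{$k$-marked} if $3J$ meets no segment of $\nu_1,\dots,\nu_k$. Then $3J$ also misses $[-1,0)$.

In any dyadic subinterval of $[0,1)$ of length at least $s_1$, the set $\O_k$ has density $\ga^{k-iN}$. The intervals excluded by $\nu_j$ lie in $t_j{\mathbb Z}+[-2s_{j+1},3s_{j+1}]$, which has density at most $5\e$ there. So the $k$-marked intervals have density at least
\begin{equation}\label{density}
\ga^{k-iN}-5\e L.
\end{equation}
In addition, we call $[s_1,2s_1)$ \emph{$0$-marked}, and we associate $i=0$ with $k=0$.

For each marked $J$, choose a nondegenerate compact interval $X_J$ in the rightmost subinterval of $J$ of length $\kappa|J|$. We take the finitely many $X_J$ pairwise disjoint and free of atoms of all the $\nu_k$. Fix a $k$-marked $J$, the corresponding $i$, and $x\in X_J$.

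The point $x$ lies outside all the segments of the measures in the block ${\mathcal B}_i$. For $\nu_j$ with $j\le k$ this holds by definition, and for $j>k$ it holds because $x\notin U_{k+1}^*$. Outside $[a,a+s]$ we have
$$H(\d_{a+s}-\d_a)(x)=\frac s{(x-a)(x-a-s)}>0.$$
Also $H\chi_{[-1,0)}(x)=\log(1+1/x)>0$. Keeping just one of these positive terms, we find that
\begin{equation}\label{signal}
H\mu_i(x)\ge\e A_k\quad(k\ge1),\qquad H\mu_0(x)\ge\log\frac1{2s_1}\quad(k=0).
\end{equation}

Put $p_Q=\m_{\la-\xi,Q}(\mu_i)$, and consider first the intervals with $x\in Q\subseteq J$. On $3J$, the measure $\mu_i$ vanishes if $k$ is the last element of ${\mathcal B}_i$, and it equals $\widetilde\nu_{k+1}$ otherwise. In the latter case $U_{k+1}^*\cap J$ is an initial part of $J$ of proportion $\ga^*$. The interval $Q$ either misses this part or has the same right endpoint as $J$. Hence $|U_{k+1}^*\cap Q|\le\ga^*|Q|$, and $p_Q\le c\kappa s_{k+1}$ by (\ref{invisible}). Moreover, $p_Q=0$ if $\ell_Q<\kappa s_{k+1}/2$, because then $3Q$ misses $U_{k+1}$. So $p_Q\le c\ell_Q$ in all cases, and
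\begin{equation}\label{small}
\sum_{x\in Q\subseteq J}p_Q\le c.
\end{equation}

Let $k=0$. By (\ref{invisible}), the bound (\ref{big}) applies to $\mu_0$ for $\ell_Q\ge s_1$. Together with (\ref{small}), it shows that $\sum p_Q\le c_\la$ for any family of intervals $Q\ni x$ which has at most one member with $s_1<\ell_Q\le1$. We choose $s_1$, depending only on $C$ and $\la$, so that
\begin{equation}\label{choice0}
\log\frac1{2s_1}>C(c_\la+1)+1.
\end{equation}

Let $k\ge1$. By (\ref{subadd}), (\ref{compare}) and (\ref{big}), for $\ell_Q\ge s_k$,
$$p_Q\le\frac{c\|\mu_i-\widetilde\nu_k\|}{\xi\ell_Q}+\frac{c_\la}{\ell_Q},$$
where $\|\cdot\|$ is the total variation. The measure $\mu_i-\widetilde\nu_k$ is defined before $A_k$. Hence, by (\ref{small}), the sum of $p_Q$ over all $Q\ni x$ with $\ell_Q\notin(s_{k+1},s_k)$ is bounded by a number $B_k$ which is known before $A_k$ is chosen. We take $A_k$ so that
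\begin{equation}\label{choicek}
\e A_k>C(B_k+1)+1.
\end{equation}

\subsection{The functions $b$ and $f$}
Put $f=1$ and $b=-1$ on $[-1,0)$. On each $X_J$, put $f=0$ and let $b$ equal the corresponding index $i$.

Let $\varrho>0$ be small. For each atom $a$ of the measures $\mu_0,\dots,\mu_m$, split $[a,a+\varrho)$ into $m+1$ equal parts, and let $b$ take the values $0,\dots,m$ on them. The polynomials $(t-j)^m$, $0\le j\le m$, are linearly independent, so the matrix $((i-j)^m)_{i,j=0}^m$ is invertible. We can therefore choose $f$ constant on each part so that
$$\int_a^{a+\varrho}(i-b)^mf=\mu_i(\{a\})\qquad(0\le i\le m).$$
Elsewhere put $f=b=0$.

Let $h_i=(i-b)^mf$. The measure $\Delta_i=h_i\,dy-\mu_i$ is carried by the intervals $[a,a+\varrho)$ and has mass zero on each of them. Its total variation is bounded independently of $\varrho$. Thus $\a_R(\Delta_i)\le\|\Delta_i\|\theta(\varrho/\ell_R)/\ell_R$, and $\a_R(\Delta_i)=0$ if $3R$ misses these intervals.

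It follows that, as $\varrho\to0$, we have $\M\Delta_i\to0$ off the atoms, and hence $\m_{\xi,Q}(\Delta_i)\to0$ for each $Q$. Consider the intervals $Q$ meeting $X=\bigcup_JX_J$. For them $\m_{\xi,Q}(\Delta_i)$ vanishes below a fixed length, and it is always at most $c\|\Delta_i\|/(\xi\ell_Q)$. By dominated convergence, for small $\varrho$ and all $i$,
$$\sum_{Q\cap X\ne\emptyset}\m_{\xi,Q}(\Delta_i)\le1.$$
For small $\varrho$ we also have $|H\Delta_i|\le1$ on $X$.

Let $\cS$ be an $\eta$-sparse family satisfying (\ref{dom}) for these $b$ and $f$. On $X_J$ we have $H_b^mf=Hh_i$. So, by (\ref{subadd}), for a.e. $x\in X_J$,
$$H\mu_i(x)\le1+C\Big(1+\sum_{x\in Q\in\cS}p_Q\Big).$$
Compare this with (\ref{signal}). By (\ref{choice0}), $\cS$ contains two intervals $Q^{**}\subsetneq Q^*\subseteq[0,1)$, both longer than $s_1$. By (\ref{choicek}), every $k$-marked interval with $k\ge1$ lies in some $Q\in\cS$ with $s_{k+1}<\ell_Q<s_k$. These ranges of lengths are disjoint, and so (\ref{density}) gives
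$$\frac1\eta\ge\frac1{|Q^*|}\sum_{Q\in\cS,\,Q\subseteq Q^*}|Q|\ge1+s_1+(m+1)\sum_{j=1}^N\ga^j-5\e L^2.$$
Keeping $s_1$ fixed, let $\e\to0$, then $N\to\infty$, and then $\kappa\to0$ and $\ga\to\la$. This proves (\ref{goal}).\qed

\section{Proof of Theorem \ref{weighted}}
In this section $c$ may depend on $n,m,p,w$ and $\d$. We use standard properties of $A_\infty$ weights. First, $w\in A_{p/s}$ for some $0<s<p$. Hence $M_sg=M(|g|^s)^{1/s}$ is bounded on $L^p(w)$, and $w(Q)\le cw(E)$ whenever $E\subset Q$ fills a fixed proportion of $Q$. Second, by the John--Nirenberg and reverse H\"older inequalities, the functions $u_Q=(5+|b-b_Q|)^m\chi_Q$ satisfy
\begin{equation}\label{jn}
\int_Qu_Q^{2p}w\le cw(Q).
\end{equation}
Put $a_Q=\max_{0\le k\le m}\a_Q((b-b_Q)^kf)$ and $G=\M_b^mf=\sup_Qa_Q\chi_Q$.

\begin{proof}[Proof of (\ref{upper})]
Assume that $G\in L^p(w)$, and let $g_Q=(4(G^s)_Q)^{1/s}$. For $z\in R\in\D(Q)$, the binomial formula gives
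$$\a_R\big((b(x)-b)^mf\big)\le(1+|b(x)-b_R|)^mG(z).$$
By the weak type $(1,1)$ of the dyadic maximal operator, $\sup_{R\ni z}|b_R-b_Q|\le4$ outside a subset of $Q$ of measure at most $|Q|/4$. Also $G\le g_Q$ outside another such subset. Hence
$$\m_{1/2,Q}\big((b(x)-b)^mf\big)\le g_Qu_Q(x)\qquad(x\in Q).$$
By Theorem \ref{main} with $\la=\frac12$ and $\eta=\frac1{m+3}$, it remains to estimate $\sum_{Q\in\cS}g_Qu_Q$. Note that $g_Q\le c\inf_QM_sG$.

If $p\le1$, then by (\ref{jn}),
$$\int\Big(\sum_{Q\in\cS}g_Qu_Q\Big)^pw\le c\sum_{Q\in\cS}g_Q^pw(E_Q)\le c\int(M_sG)^pw\le c\int G^pw.$$
If $p>1$, let $t=(2p)'<p'$, and take $v\ge0$ of norm one in $L^{p'}(w)$. Denote by $M_w^{\mathscr D}$ the dyadic maximal operator with respect to $w$. By H\"older's inequality and (\ref{jn}),
\begin{align*}
\sum_{Q\in\cS}g_Q\int u_Qvw&\le c\sum_{Q\in\cS}g_Qw(E_Q)\Big(\frac1{w(Q)}\int_Qv^tw\Big)^{1/t}\\
&\le c\int M_sG\,\big(M_w^{\mathscr D}(v^t)\big)^{1/t}w\le c\|G\|_{L^p(w)}.
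\end{align*}
Duality completes the proof.
\end{proof}

\begin{proof}[Proof of (\ref{two})]
One inequality follows from (\ref{upper}), because $\M_b^kf\le\M_b^mf$ for $k\le m$. For the other, by monotone convergence it suffices to estimate $G_0=\max_{Q\in{\mathcal F}}a_Q\chi_Q$ for finite families ${\mathcal F}\subset{\mathscr D}$.

Let $B>1$ and $\O_j=\{G_0>B^j\}$, $j\in{\mathbb Z}$. This set is the disjoint union of the maximal cubes $Q\in{\mathcal F}$ with $a_Q>B^j$. Let $\cS_j$ consist of those for which $|Q\cap\O_{j+1}|\le|Q|/2$. The sets $E_Q=Q\setminus\O_{j+1}$, $Q\in\cS_j$, show that $\cS=\bigcup_j\cS_j$ is $\frac12$-sparse. The remaining maximal cubes satisfy $w(Q)\le cw(Q\cap\O_{j+1})$. Therefore
$$\sum_jB^{jp}w(\O_j)\le\sum_{Q\in\cS}a_Q^pw(Q)+cB^{-p}\sum_jB^{jp}w(\O_j).$$
The left-hand side is finite. Taking $B$ large, we get
\begin{equation}\label{lin}
\int G_0^pw\le c\sum_{Q\in\cS}a_Q^pw(Q).
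\end{equation}

For $Q\in\cS$ choose $k_Q\le m$ and a test function $\phi_Q$ such that
$$\frac1{|Q|}\Big|\int(b-b_Q)^{k_Q}f\phi_Q\Big|\ge\frac{a_Q}2.$$
With independent random signs $\e_Q$, define
$$Th=\sum_{Q\in\cS}\e_Q\Big(\frac1{|Q|}\int h\phi_Q\Big)\f_Q.$$
The term $\f_Q(x)\phi_Q(y)/|Q|$ of its kernel vanishes unless $x,y\in3Q$. It is bounded by $\ell_Q^{-n}$ and has $\d$-H\"older constant at most $c\ell_Q^{-n-\d}$ in each variable. Each point lies in $3Q$ for at most $3^n$ cubes of a given size. Summing geometric series over $\ell_Q\ge|x-y|/c$, we obtain the kernel conditions with $C_K\le c$ and modulus $ct^\d$. By sparseness, $|\int(Th)v|\le c\int Mh\,Mv$, so $\|T\|_{L^2\to L^2}\le c$. Thus $T/c$ is admissible in (\ref{two}) for every choice of signs.

The sets $E_Q'=\{x\in E_Q:|b(x)-b_Q|\le4\}$ are disjoint, and $|E_Q'|\ge|Q|/4$. For $x\in E_Q'$, the binomial formula and Khintchine's inequality give
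$$a_Q^p\le c\sum_{k=0}^m\Big|\frac1{|Q|}\int(b(x)-b)^kf\phi_Q\Big|^p\le c\sum_{k=0}^m{\mathbb E}\,|T_b^kf(x)|^p.$$
Integrate over $E_Q'$ against $w$, sum over $Q\in\cS$, and use (\ref{lin}). We obtain
$$\int G_0^pw\le c\sum_{k=0}^m{\mathbb E}\,\|T_b^kf\|_{L^p(w)}^p,$$
which proves (\ref{two}).
\end{proof}

\end{document}
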